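\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarks}[theo]{Remarks}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bM}{{\mathbb M}}
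\newcommand{\barQ}{\overline{\mathbb Q}}
\newcommand{\barZ}{\overline{\mathbb Z}}
\newcommand{\barV}{\overline{V}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\Rloc}{R^{\mathrm{loc}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\noi}{\noindent}

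\begin{document}
\title{On the non-vanishing of $\sL$-invariants and the order of\\ exceptional zeros for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a Hilbert newform of parallel weight 2. We consider the family of newforms that are congruent to $\pi$ modulo $p$ and whose additional ramification is at Taylor--Wiles primes. Under standard hypotheses on the residual representation we prove Greenberg's conjecture on the non-vanishing of $\sL$-invariants for almost all members of the family. Under further hypotheses we show that almost all members have Selmer rank at most one and that their algebraic $p$-adic $L$-functions vanish to exactly the conjectured order. Over $\bQ$ this determines the order of vanishing of the analytic $p$-adic $L$-function. Nothing is assumed about the rank, the $p$-adic heights or the $\sL$-invariants of $\pi$ itself.
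\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field, let $p$ be an odd prime and let $\pi$ be a $p$-ordinary cuspidal automorphic representation of $\PGL_2$ over $F$ of parallel weight 2. Let $\fp_1,\dots,\fp_r$ be the primes above $p$ at which $\pi$ is the Steinberg representation. Spie{\ss} proved in \cite{spiess1} that the cyclotomic $p$-adic $L$-function $L_p(\pi)$ vanishes to order at least $r$ at the central point, and that its $r$-th derivative there is a non-zero multiple of
\begin{equation}
\label{ezc}
\sL_{\fp_1}(\pi)\cdots \sL_{\fp_r}(\pi)\cdot L(1/2,\pi).
\end{equation}
In \cite{spiess2} he identified the automorphically defined factors $\sL_{\fp_i}(\pi)$ with the $\sL$-invariants of the Galois representation $V_\pi$. These theorems leave open whether the formula ever says more than $0=0$ for a given $\pi$. Following Mazur, Tate and Teitelbaum \cite{mtt} and Greenberg \cite{greenberg} one expects that
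\begin{equation}
\label{conj}
\sL_{\fp_i}(\pi)\ne 0\qquad\mbox{and}\qquad \ord L_p(\pi)\,=\, r+\dim H^1_f(F,V_\pi).
\end{equation}
The first assertion is usually regarded as a problem in transcendence theory. The second involves in addition the non-degeneracy of a $p$-adic height pairing.

We do not prove \eqref{conj} for an individual $\pi$. We study it instead for almost all members of a family passing through $\pi$. A newform congruent to $\pi$ can acquire ramification at two kinds of primes not dividing $p$, namely level raising primes and Taylor--Wiles primes. Our family consists of the congruent newforms whose conductor differs from that of $\pi$ only at primes of the second kind. The results are as follows; the hypotheses on the residual representation are stated in Sections \ref{section:families} and \ref{section:results}.

\begin{itemize}
\item[$-$] The $\sL$-invariants of almost all members are non-zero (Theorem \ref{theo:linv}). So for almost all members the exceptional zero has order exactly $r$ as soon as the complex central value is non-zero.
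\item[$-$] For almost all members the Selmer group over the cyclotomic $\bZ_p$-extension is cotorsion, and its characteristic power series vanishes to order exactly $\dim H^1_f$, which is $0$ or $1$ (Theorem \ref{theo:selmer}). This is the algebraic form of \eqref{conj}.
\item[$-$] For $F=\bQ$ both assertions in \eqref{conj} hold for almost all members (Corollary \ref{coro:q}).
\end{itemize}

\noi Earlier work is discussed in Remarks \ref{remarks:history}.

The proofs use no transcendence theory. The number of forms in the family is known exactly, because the relevant Hecke modules are free over a ring of diamond operators. We compare this number with the Hilbert--Samuel function of a fixed local ring (Lemma \ref{lemma:count}). The outcome is that a condition which cuts down the dimension of the local deformation spaces is satisfied only by a negligible set of forms. The vanishing of an $\sL$-invariant is such a condition.

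Selmer ranks and heights are global invariants, so for them the space of parameters has to be enlarged. We encode the global Galois cohomology of a deformation, its localization at $p$ and its first derivative in the cyclotomic direction in one skew-hermitian matrix (Proposition \ref{prop:matrix}). The main point is that the entries of this matrix can be moved independently of each other while the local representations stay fixed (Lemma \ref{lemma:key}). The derivatives of the entries are triple products of Galois cocycles, and we show that they are independent by multiplying the Frobenius elements of the Taylor--Wiles primes by suitable commutators. An unexpected zero of the characteristic power series then gives a non-trivial polynomial equation in the entries, and the counting lemma applies again.

\section{Taylor--Wiles families and deformation rings}
\label{section:families}

\paragraph{Notation and standing hypothesis} Throughout, $F$ is a totally real field of degree $d$. We put $d_\fp=[F_\fp:\bQ_p]$ for $\fp\mid p$ and fix embeddings of $\barQ$ into $\mathbb C$ and $\barQ_p$. For a finite set $\Sigma$ of primes, $\fG_\Sigma$ is the Galois group of the maximal extension of $F$ unramified outside $\Sigma$ and $\infty$. We write $\fG_v$ for a decomposition group at $v$ and $\cyc$ for the $p$-adic cyclotomic character.

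By a {\it newform} we mean a cuspidal automorphic representation $\pi$ of $\PGL_2$ over $F$ of parallel weight 2. Its Galois representation $V_\pi$ is two-dimensional over $\barQ_p$ with determinant $\cyc$. We use freely its compatibility with the local Langlands correspondence (\cite{carayol}, \cite{taylor1} and, at $p$, \cite{kisin1}).

We fix a newform $\pi$ of conductor $\fn$ and let $S$ be the set of primes dividing $p\fn$. Let $E/\bQ_p$ be a sufficiently large finite extension, with valuation ring $\cO$, uniformizer $\varpi$ and residue field $k$. Let $\brho:\fG_S\to\GL(\barV)$ be the residual representation of $\pi$, realized over $k$. We always assume
\medskip

\noi {\bf (H1)} $[F(\mu_p):F]>2$, the restriction of $\brho$ to $F(\mu_p)$ is absolutely irreducible, and if $d$ is odd then some prime divides $\fn$ exactly once.
\medskip

\noi In particular $p\ge5$.

\paragraph{The family} A prime $\fq\notin S$ is a {\it Taylor--Wiles prime} if $\Norm\fq\equiv1\bmod p$ and $\brho(\Frob_\fq)$ has distinct eigenvalues. We choose one of them, $\alpha_\fq\in k$. The other is $\alpha_\fq^{-1}$, so neither equals $1$. The letters $Q$, $Q'$ denote finite sets of Taylor--Wiles primes.

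\begin{df}
\label{df:family}
(a) $\cA(Q)$ is the set of newforms with residual representation $\brho$ whose conductor is $\fn\fa$ for an ideal $\fa$ supported on $Q$. The family of $\pi$ is the union $\cA$ of the finite sets $\cA(Q)$.

\noi (b) A subset $\cB\subseteq\cA$ is negligible if for every $\epsilon>0$ there are finitely many sets $\cP_1,\dots,\cP_w$ of Taylor--Wiles primes, each of positive density, such that
\begin{equation}
\label{negl}
\#(\cB\cap\cA(Q))\,\le\,\epsilon\cdot\#\cA(Q)
\end{equation}
for every $Q$ that meets all the $\cP_i$. A property holds for almost all $\pi'\in\cA$ if it holds outside a negligible set.
\end{df}

\begin{remarks}
\label{remarks:density}
\rm (a) A finite union of negligible sets is negligible. If $\cB$ is negligible, then its proportion in $\cA(Q)$ tends to $0$ along every increasing sequence of sets $Q$ that exhausts the Taylor--Wiles primes.

\noi (b) The definition also has a meaning in terms of levels. For an ideal $\fm$ let $Q_\fm$ be the set of Taylor--Wiles primes dividing $\fm$. The ideals with no prime factor in $\cP_i$ have natural density $\prod_{\fq\in\cP_i}(1-\Norm\fq^{-1})=0$. Hence for every $\epsilon>0$ the inequality \eqref{negl} holds with $Q=Q_\fm$ for a set of ideals $\fm$ of natural density one.
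\end{remarks}

\paragraph{Hecke modules} Let $R_Q$ be the universal ring for deformations of $\brho$ to $\fG_{S\cup Q}$ with determinant $\cyc$; no local conditions are imposed. The members of $\cA(Q)$ define pairwise distinct homomorphisms $R_Q\to\barZ_p$.

Let $\Delta_\fq$ be the maximal $p$-quotient of $(\cO_F/\fq)^*$ and put $\Delta_Q=\prod_{\fq\in Q}\Delta_\fq$. The restriction of a deformation to $\fG_\fq$ is a sum of two characters (\cite{ddt}, Lemma 2.44), and the one that belongs to $\alpha_\fq$ factors on inertia through $\Delta_\fq$. This makes $R_Q$ an $\cO[\Delta_Q]$-algebra and attaches a character $\chi_{\pi'}$ of $\Delta_Q$ to each $\pi'\in\cA(Q)$. For $Q\subseteq Q'$ the ring $R_Q$ is the quotient of $R_{Q'}$ by the augmentation ideal of $\Delta_{Q'\setminus Q}$.

The following is the usual input of the Taylor--Wiles method \cite{tw}; compare (\cite{taylor2}, \S 2).

\begin{prop}
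\label{prop:free}
(a) There is an integer $m\ge1$, independent of $Q$, and an $R_Q$-module $M_Q$ which is free of rank $m$ over $\cO[\Delta_Q]$ and whose support contains $\cA(Q)$.

\noi (b) We have $\#\cA(Q)=\#\cA(\emptyset)\cdot\#\Delta_Q\ge\#\Delta_Q$.
\end{prop}

\begin{proof}
Let $\fd=(1)$ if $d$ is even, and let $\fd$ be a prime dividing $\fn$ exactly once if $d$ is odd. Let $G$ be the adjoint group of the totally definite quaternion algebra of discriminant $\fd$. For $\fd\mid\fn'\mid\fn$ consider the $\cO$-valued functions on the class set of $G$ of the following level. Away from $Q$ it is the Eichler level $\fn'/\fd$. At $\fq\in Q$ it is the kernel of the map from the Iwahori subgroup onto $\Delta_\fq$ given by the ratio of the diagonal entries.

As $[F(\mu_p):F]>2$, the group $G(F)$ has no element of order $p$. So $\Delta_Q$ acts freely on the class set and the module of functions is free over $\cO[\Delta_Q]$. The same is true of its localization $M_Q(\fn')$ at the maximal ideal of the Hecke algebra given by $\brho$ and by $U_\fq\equiv\alpha_\fq$ for $\fq\in Q$.

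By the Jacquet--Langlands correspondence, the newforms $\pi'$ that contribute to $M_Q(\fn')$ are those with residual representation $\brho$ whose prime-to-$Q$ conductor $\fc$ satisfies $\fd\mid\fc\mid\fn'$. Indeed, for such a form $\pi'_\fq$ is a principal series representation with a two-dimensional space of invariants. The eigenvalues of $U_\fq$ on this space reduce to $\alpha_\fq^{\pm1}$, and $\Delta_\fq$ (suitably normalized) acts on the line belonging to $\alpha_\fq$ through $\chi_{\pi'}$. The multiplicity of $\pi'$ is therefore the number of divisors of $\fn'/\fc$.

The forms with $\chi_{\pi'}=1$ are those unramified at $Q$, so the rank of $M_Q(\fn')$ over $\cO[\Delta_Q]$ does not depend on $Q$. The ring $R_Q$ is generated by traces, so it acts on $M_Q(\fn')$ through the Hecke algebra, compatibly with $\Delta_Q$. This proves (a) with $M_Q=M_Q(\fn)$. By freeness the dimension of the $\chi$-eigenspace of $M_Q(\fn')\otimes\barQ_p$ does not depend on the character $\chi$ of $\Delta_Q$. By induction on $\fn'$ neither does the number of forms with $\fc=\fn'$ and $\chi_{\pi'}=\chi$. This gives (b).
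\end{proof}

\paragraph{Framed deformations} For $v\in S$ let $R_v$ be the universal ring for lifts of $\brho|_{\fG_v}$ with determinant $\cyc$, and let $\Rloc$ be the completed tensor product of the $R_v$. A {\it framed deformation} over a ring $A$ consists of a lift $T=A^2$ of $\barV$ with determinant $\cyc$ and, for each $v\in S$, a basis of $T$ of determinant one lifting the fixed basis of $\barV$. Two framed deformations are identified if they are conjugate under the kernel of $\SL_2(A)\to\SL_2(k)$. The corresponding universal ring is an $\Rloc$-algebra $R_Q^\square$, and it is a power series ring over $R_Q$ in $3\#S$ variables.

Let $\ad^0$ be the space of endomorphisms of $\barV$ of trace zero. The tangent space $\ft_Q$ of $R_Q^\square$ relative to $\Rloc$ consists of the pairs
\begin{equation}
\label{tangent}
(\kappa,(b_v)_{v\in S}),\qquad \kappa\in Z^1(\fG_{S\cup Q},\ad^0),\quad b_v\in\ad^0,\quad \kappa|_{\fG_v}=db_v,
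\end{equation}
modulo the pairs $(db,(b)_v)$.

\begin{lemma}
\label{lemma:tw}
(a) Let $n\ge1$ and $0\ne\xi\in H^1(\fG_S,\ad^0(1))$. The Taylor--Wiles primes $\fq$ with $\Norm\fq\equiv1\bmod p^n$ and $\xi|_{\fG_\fq}\ne0$ have positive density.

\noi (b) If $H^1(\fG_S,\ad^0(1))\to\bigoplus_{\fq\in Q}H^1(F_\fq,\ad^0(1))$ is injective, then $\dim\ft_Q=\#Q-d$.
\end{lemma}

\begin{proof}
Part (a) is the standard existence statement for Taylor--Wiles primes; see the proofs of (\cite{ddt}, Thm.\ 2.49) and (\cite{kisin2}, Prop.\ 3.2.5). The exceptional case for $p=5$ is excluded by (H1).

For (b) consider the Selmer group of $\ad^0$ with the zero condition at $S$ and no condition at $Q$. Its dual Selmer group vanishes by assumption. In the Greenberg--Wiles formula each $\fq\in Q$ contributes $1$ and each real place $-1$, so its dimension is $\#Q-d-\sum_{v\in S}\dim H^0(F_v,\ad^0)$. The space $\ft_Q$ is an extension of this Selmer group by $\bigoplus_{v\in S}H^0(F_v,\ad^0)$.
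\end{proof}

\section{$\sL$-invariants and Selmer groups}
\label{section:results}

\paragraph{$\sL$-invariants} Let $\fp\mid p$ be a prime dividing $\fn$ exactly once and let $\pi'\in\cA$. After a twist by an unramified character of order at most 2, the restriction of $V_{\pi'}$ to $\fG_\fp$ is a non-crystalline extension of $\barQ_p$ by $\barQ_p(1)$. The twist is trivial exactly when $\pi'_\fp$ is the Steinberg representation. By Kummer theory the class of the extension is an element $q$ of $\widehat{F_\fp^*}\otimes_{\bZ_p}\barQ_p$ with $\ord_\fp(q)\ne0$, where the hat denotes $p$-adic completion. For a continuous homomorphism $\psi:F_\fp^*\to E$ put
\[
\sL(\pi',\psi)\,=\,\psi(q)/\ord_\fp(q),\qquad\qquad \sL_\fp(\pi')\,=\,\sL(\pi',\log_p\circ\Norm_{F_\fp/\bQ_p}).
\]
In the Steinberg case these are the arithmetic $\sL$-invariants of \cite{spiess2}, which by the main theorem of that paper equal the automorphic ones.

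\begin{theo}
\label{theo:linv}
Assume (H1). Let $\fp\mid p$ divide $\fn$ exactly once and let $\psi:F_\fp^*\to E$ be a non-zero continuous homomorphism. Then $\sL(\pi',\psi)\ne0$ for almost all $\pi'\in\cA$.
\end{theo}

A newform is {\it $p$-ordinary} if every $\fp\mid p$ either divides its conductor exactly once, or does not divide it and has a Hecke eigenvalue that is a $p$-adic unit. Let $r(\pi')$ be the number of primes above $p$ at which $\pi'$ is the Steinberg representation. Combining Theorem \ref{theo:linv} with the formula \eqref{ezc} of \cite{spiess1}, \cite{spiess2} we get

\begin{coro}
\label{coro:exact}
Assume (H1). For almost all $\pi'\in\cA$ the following holds: if $\pi'$ is $p$-ordinary and $L(1/2,\pi')\ne0$, then $\ord L_p(\pi')=r(\pi')$.
\end{coro}

\paragraph{Selmer groups} For the remaining results we also assume
\medskip

\noi {\bf (H2)} $p$ is unramified in $F$, the form $\pi$ is $p$-ordinary, the image of $\brho$ contains a conjugate of $\SL_2(\bF_p)$, and $H^0(F_v,\barV)=0$ for all $v\in S$.
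\medskip

Every $\pi'\in\cA$ is then $p$-ordinary, since a finite flat group scheme over the valuation ring of $F_\fp$ is determined by its generic fibre \cite{raynaud}. Let $T$ be a Galois stable lattice in $V_{\pi'}$ over the valuation ring $\cO'$ of a finite extension of $E$, and put $V=T[1/p]$. For each $\fp\mid p$ there is an exact sequence $0\to T^+\to T\to T^-\to0$ of $\fG_\fp$-modules with $T^-$ unramified and free of rank one. The action on $T^-$ is trivial at the Steinberg primes and non-trivial at the others. The reduction of $T^-$ is determined by $\brho$, because $\cyc$ is ramified modulo $p$. Hence $r(\pi')=r(\pi)=:r$.

Let $F_\infty/F$ be the cyclotomic $\bZ_p$-extension, with Galois group $\Gamma$. We fix a topological generator $\gamma_\infty$ and write $\Lambda=\bZ_p[\![\Gamma]\!]=\bZ_p[\![t]\!]$ with $t=\gamma_\infty-1$. Put
\[
\Sel(\pi')\,=\,\ker\Big(H^1(F_\infty,V/T)\lra\prod_{w\nmid p}H^1(F_{\infty,w},V/T)\times\prod_{w\mid p}H^1(F_{\infty,w},V^-/T^-)\Big)
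\]
and let $\fX(\pi')$ be its Pontrjagin dual. This is the strict Selmer group, which corresponds to the classical Selmer group of an abelian variety. Its characteristic ideal is conjecturally generated by $t^{-r}L_p(\pi')$. We write $\ord\fX(\pi')$ for the length of the localization of $\fX(\pi')$ at the prime ideal $(t)$ of $\cO'[\![t]\!]$. If $\fX(\pi')$ is a torsion module, this is the order of vanishing of its characteristic power series at $t=0$.

\begin{theo}
\label{theo:selmer}
Assume (H1) and (H2). For almost all $\pi'\in\cA$ the module $\fX(\pi')$ is torsion and
\[
\ord\fX(\pi')\,=\,\dim H^1_f(F,V_{\pi'})\,\le\,1.
\]
\end{theo}

\begin{coro}
\label{coro:q}
Let $F=\bQ$. Assume (H1), (H2) and that $\brho$ is ramified at a prime $\ell\ne p$ dividing $\fn$ exactly once. For $\pi'\in\cA$ write the root number as $(-1)^\delta$ with $\delta\in\{0,1\}$. Then for almost all $\pi'\in\cA$ we have
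\[
\dim H^1_f(\bQ,V_{\pi'})=\delta\qquad\mbox{and}\qquad\ord L_p(\pi')=r+\delta.
\]
If $\delta=0$ or $p\nmid\fn$, then for these $\pi'$ also $\ord_{s=1/2}L(s,\pi')=\delta$.
\end{coro}

\begin{proof}
Let $\pi'$ satisfy the conclusion of Theorem \ref{theo:selmer}. We use (\cite{skinner}, Thm.\ A). It says that, for a $p$-ordinary newform of weight 2 and trivial character whose residual representation is irreducible and ramified at a prime $\ell\neq p$ exactly dividing the level, $L_p$ generates the characteristic ideal of Greenberg's Selmer group. In that group a class need only become unramified in $H^1(\bQ_{\infty,w},V^-/T^-)$. So it contains $\Sel(\pi')$ with a quotient of $\cO'$-corank at most $r$, and
\[
r\,\le\,\ord L_p(\pi')\,\le\, r+\ord\fX(\pi')\,\le\, r+1.
\]
The $p$-adic functional equation (\cite{mtt}, I.17--18) gives $\ord L_p(\pi')\equiv r+\delta\bmod2$. Hence $\ord L_p(\pi')=r+\delta$.

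If $\delta=0$, the interpolation formula or the theorem of Greenberg and Stevens \cite{grstevens} gives $L(1/2,\pi')\ne0$, and $H^1_f=0$ by \cite{kato}. If $\delta=1$, the displayed inequalities give $\dim H^1_f=\ord\fX(\pi')=1$. Suppose moreover that $p\nmid\fn$. By \cite{fh} there is an imaginary quadratic field, split at $2$, at $p$ and at the primes dividing the level, for which the twist of $\pi'$ has non-zero central value. By Perrin-Riou's formula \cite{perrinriou} the $\pi'$-component of the Heegner point is non-zero, so $L'(1/2,\pi')\ne0$ by \cite{gz}.
\end{proof}

\begin{remarks}
\label{remarks:history}
\rm (a) The non-vanishing of $\sL_\fp$ is known for elliptic curves when $F_\fp=\bQ_p$, by the transcendence of the Tate period \cite{bdgp}. For general newforms of weight 2 it is open even over $\bQ$; see the introduction of \cite{skinner}. The recently announced results on logarithms of algebraic numbers surveyed in \cite{feng} are not used here. The equality $\ord\fX=\dim H^1_f$ is the Iwasawa theoretic form of Schneider's conjecture on $p$-adic heights; see \cite{schneider}, \cite{jones} and (\cite{nekovar}, Ch.\ 11). Non-vanishing theorems for heights in the CM case are due to Bertrand \cite{bertrand} and, generically in anticyclotomic families, to Burungale and Disegni \cite{budi}.

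\noi (b) The family is a thin subset of the set of all newforms. On the other hand there is no condition on the invariants of $\pi$, and the theorems are of interest precisely when these invariants degenerate modulo $p$, as they would for a counterexample to \eqref{conj}. The Selmer rank of $\pi$ is also arbitrary. For instance, the elliptic curve of conductor $389$ and rank 2 satisfies the hypotheses of both theorems for $p=389$ and those of Corollary \ref{coro:q} for $p=5$.

\noi (c) The numerical coincidence behind Section \ref{section:linv} is that of Taylor--Wiles and Kisin \cite{tw}, \cite{kisin2}. Patching has been used before to prove Zariski density of automorphic points in local deformation rings, for example in \cite{empa}. Kriz and Nordentoft \cite{krno} use patched families of tame twists of a single form to prove non-vanishing of $L$-values. In Section \ref{section:selmer}, the use of a skew-hermitian matrix follows Mazur and Rubin \cite{mazrub} and Nekov\'a\v r \cite{nekovar}. The expectation that global cohomology is a generic Lagrangian subspace is due to Poonen and Rains \cite{poonenrains}. Controlling a pairing by Frobenius elements in a nilpotent extension is the idea of governing fields, as in \cite{smith}.
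\end{remarks}

\section{Proof of the non-vanishing of $\sL$-invariants}
\label{section:linv}

\paragraph{A counting lemma} The following lemma is used in the proofs of both theorems.

\begin{lemma}
\label{lemma:count}
Let $\cS$ be a complete local noetherian $\cO$-algebra with residue field $k$, let $J\subset\cS$ be a proper ideal and let $f,g,w\ge0$ be integers with
\[
\dim\cS/(J,\varpi)+g\,<\,f+w.
\]
There is a constant $c$ with the following property. Let $n\ge1$ and $Q\subseteq Q'$, with $\#Q=w$ and $\Norm\fq\equiv1\bmod p^n$ for $\fq\in Q$. Let $\cB\subseteq\cA(Q')$ and let $\cS\to R_{Q'}[\![z]\!]=R_{Q'}[\![z_1,\dots,z_f]\!]$ be a local homomorphism such that

\noi (i) the quotient $R_Q[\![z]\!]$ is topologically generated over $\cS$ by $g$ elements;

\noi (ii) for every $\pi'\in\cB$ the induced map $\cS\to\barZ_p[\![z]\!]$ kills $J$.

\noi Then $\#\cB\le c\,p^{-n}\,\#\cA(Q')$.
\end{lemma}

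\begin{proof}
The subgroup $\Delta'=\Delta_Q^{p^n}\times\Delta_{Q'\setminus Q}$ has index $p^{nw}$ in $\Delta_{Q'}$. Fix a character $\chi'$ of $\Delta'$ and let $\cB'$ be the set of $\pi'\in\cB$ with $\chi_{\pi'}|_{\Delta'}=\chi'$. By Prop.\ \ref{prop:free} (b) it is enough to show that $\#\cB'\le c\,p^{n(w-1)}$.

Let $E'/E$ be a finite extension over which all members of $\cA(Q')$ are defined, with valuation ring $\cO'$ and residue field $k'$. Let $M'$ be the image of $M_{Q'}\otimes_\cO\cO'$ in $\bigoplus_{\pi'\in\cB'}M_{Q'}\otimes_{R_{Q'},\pi'}E'$. By Prop.\ \ref{prop:free} (a) and the Chinese remainder theorem its rank over $\cO'$ is at least $\#\cB'$. Therefore
\[
M''\,=\,(M'\otimes_{\cO'}k')[\![z]\!]/(z_1^{p^n},\dots,z_f^{p^n})
\]
has dimension at least $p^{nf}\,\#\cB'$ over $k'$.

The group $\Delta'$ acts trivially on $M''$, since $\chi'$ has $p$-power order. So $M''$ is a module over $R_Q[\![z]\!]\otimes_\cO k'$. It is generated by $m$ elements, and it is killed by $J$ because of (ii). By (i) it is thus a quotient of the free module of rank $m$ over
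\[
\cS'\,=\,(\cS/(J,\varpi))[\![x_1,\dots,x_g]\!]\otimes_kk'.
\]

Let $\fa$ be the ideal of $R_Q[\![z]\!]$ generated by the $z_i$ and by the elements $\delta_\fq-1$, where $\delta_\fq$ is a generator of $\Delta_\fq$ for $\fq\in Q$. The $p^n$-th powers of these $f+w$ elements kill $M''$, so $\fa^{(f+w)p^n}M''=0$. As $M_{Q'}$ has rank $m$ over $\cO[\Delta_{Q'}]$, we have $\dim M''/\fa M''\le m$. So the $m$-th power of the maximal ideal of $\cS'$ maps $M''$ into $\fa M''$, and its $m(f+w)p^n$-th power kills $M''$.

The Hilbert--Samuel function of $\cS'$ does not depend on $k'$, and $\dim\cS'\le f+w-1$. It follows that $\dim M''\le c\,p^{n(f+w-1)}$, where $c$ depends only on $\cS,J,f,g,w$ and $m$.
\end{proof}

\paragraph{Local deformation spaces} A member of $\cA$, together with a choice of frames, defines a homomorphism $\Rloc\to\barZ_p$. For a non-empty subset $\cB\subseteq\cA$ let $J_\cB$ be the intersection of the kernels of these homomorphisms, for all $\pi'\in\cB$ and all frames.

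\begin{lemma}
\label{lemma:localdim}
We have $\dim\Rloc/(J_\cB,\varpi)\le3\#S+d$. If $\fp$ and $\psi$ are as in Theorem \ref{theo:linv} and $\sL(\pi',\psi)=0$ for all $\pi'\in\cB$, then the inequality is strict.
\end{lemma}

\begin{proof}
Define $J_v\subset R_v$ in the same way. The ring $R_v/J_v$ is reduced and flat over $\cO$; let $e_v$ be its relative dimension. As $\Rloc/J_\cB$ is a quotient of the completed tensor product of these rings, the dimension in question is at most $\sum_ve_v$.

For $v\nmid p$ we have $e_v\le\dim R_v[1/p]=3$ (see \cite{gee}, \S3). For $v\mid p$ the representations that occur are potentially semistable with Hodge--Tate weights $0,1$ and fixed conductor. So they have finitely many inertial types, and $e_v\le3+d_v$ by (\cite{kisin1}, Thm.\ 3.3.4); note that the determinant is fixed. This proves the first assertion.

For the second we show that $e_\fp\le2+d_\fp$. Let $Z\subset Z^1(\fG_\fp,E(1))$ be the space of cocycles whose class is killed by $\psi$. The space $H^1(F_\fp,E(1))$ has dimension $d_\fp+1$ and the coboundaries form a line, so $\dim Z=d_\fp+1$. Every lift that occurs has the form
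\[
\mu\otimes h\begin{pmatrix}\cyc&\zeta\\0&1\end{pmatrix}h^{-1},\qquad h\in\GL_2(\barQ_p),\quad\zeta\in Z\otimes_E\barQ_p,
\]
where $\mu$ is one of the two unramified characters of order at most 2.

Evaluate these representations at topological generators $g_1,\dots,g_a$ of $\fG_\fp$. For each $\mu$ this gives a morphism of varieties $\GL_2\times Z\to\GL_2^a$. Conjugation by an upper triangular matrix rescales $\zeta$ and adds a coboundary, so the non-empty fibres have dimension at least 3. Hence the closure $Y$ of the two images in the $\cO$-scheme $\GL_2^a$ has relative dimension at most $d_\fp+2$. The ring $R_\fp/J_\fp$ is a quotient of the completed local ring of $Y$ at the point $(\brho(g_i))_i$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:linv}]
Let $\cB$ be the set of $\pi'\in\cA$ with $\sL(\pi',\psi)=0$; we may assume that it is not empty. Let $w$ be the number of non-zero elements of $H^1(\fG_S,\ad^0(1))$. For $n\ge1$ let $\cP_1,\dots,\cP_w$ be the corresponding sets of primes of Lemma \ref{lemma:tw} (a). After passing to subsets of positive density we may assume that they are disjoint.

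Suppose that $Q'$ meets all of them, and let $Q\subseteq Q'$ consist of one prime from each. We apply Lemma \ref{lemma:count} to $\Rloc\to R_{Q'}^\square$ and $J_\cB$, with $f=3\#S$ and $g=w-d$. Condition (i) is Lemma \ref{lemma:tw} (b). Condition (ii) holds because a power series over $\cO'$ that vanishes at all points of the open unit polydisc is zero. The required inequality is Lemma \ref{lemma:localdim}. Thus $\#(\cB\cap\cA(Q'))\le c\,p^{-n}\#\cA(Q')$ with $c$ independent of $n$ and $Q'$, and $\cB$ is negligible.
\end{proof}

\section{Variation of global cohomology and the order of vanishing}
\label{section:selmer}

From now on (H2) holds as well. Let $\lambda:\fG_S\to\bZ_p$ be the homomorphism for which $g$ maps to $\gamma_\infty^{\lambda(g)}$ in $\Gamma$. For a complete local noetherian $\cO$-algebra $A$ with finite residue field put $\wt A=A[t]/(t^2)$, and let $a\mapsto\overline a$ be the involution $t\mapsto-t$. For a deformation $T$ over $A$ put $\wt T=T\otimes_A\wt A$, where $g$ acts on the second factor by $1+\lambda(g)t$. When $T=\barV$ we write $\wt V$. The determinant extends to a perfect Galois equivariant skew-hermitian pairing $\wt T\times\wt T\to\wt A(1)$. All sesquilinear forms are linear in the first variable.

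Let $\Sigma=S\cup Q$. We have $H^0(F_v,\barV)=0$ for all $v\in\Sigma$. By local duality and the Euler characteristic formula, $\barV$ has no local cohomology at the primes of $\Sigma$ not dividing $p$, and at $\fp\mid p$ it has only an $H^1$, of dimension $2d_\fp$. Hence for the universal local lifts $T_\fp$ over $\Rloc$ the module
\[
H\,=\,\bigoplus_{\fp\mid p}H^1(F_\fp,\wt T_\fp)
\]
is free of rank $2d$ over $\Rloc[t]/(t^2)$, and its formation commutes with base change. Local duality gives a perfect hermitian form $\langle\ ,\ \rangle$ on $H$.

The space $H^1(\fG_\Sigma,\barV)=H^1(\fG_S,\barV)$ does not depend on $Q$; let $N$ be its dimension. By Poitou--Tate duality its image in the reduction of $H$ is a Lagrangian subspace. Since $2$ is invertible, a hyperbolic basis can be lifted. So we may fix a decomposition $H=H_0\oplus H_1$ into free isotropic submodules such that $H_0$ reduces to this image, and a basis of $H_0$.

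For an $\Rloc$-algebra $A$ we denote the base changes of these modules by the same letters. We put $P=\wt A^N$ and let $P^*$ be the module of antilinear functionals on $P$. Let $\pr:P\to H_0$ be the projection onto the first $d$ coordinates, and define $\pr^*:H_1\to P^*$ by $\pr^*h=\langle h,\pr(\,\cdot\,)\rangle$. A skew-hermitian form $\Omega$ on $P$ is viewed as a linear map $P\to P^*$. Its matrix is $\Omega_0+t\Omega_1$ with $\Omega_0$ alternating and $\Omega_1$ symmetric, so it has $N^2$ independent entries in $A$.

\begin{prop}
\label{prop:matrix}
Let $T$ be a framed deformation over $A$, unramified outside $\Sigma$. There is a skew-hermitian form $\Omega$ on $P$, vanishing modulo the maximal ideal of $\wt A$, and there are isomorphisms
\begin{eqnarray}
\label{h1}
H^1(\fG_\Sigma,\wt T)&\cong&\{(x,h)\in P\oplus H_1\mid\Omega x=\pr^*h\},\\
\label{h2}
H^2_c(\fG_\Sigma,\wt T)&\cong&\Coker\big((\Omega,\pr):P\lra P^*\oplus H_0\big).
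\end{eqnarray}
Under \eqref{h1} the localization map to $H$ is $(x,h)\mapsto(\pr x,h)$. Under \eqref{h2} the boundary map from $H$ is induced by $(h_0,h_1)\mapsto(\pr^*h_1,h_0)$. The same holds, functorially, after any base change from $\wt A$ to a complete local noetherian ring with finite residue field.
\end{prop}

We call such an $\Omega$ a {\it cohomology matrix} of $T$. If $h\in\GL_N(A)$ satisfies $\pr\circ h=\pr$, then $\Omega(h\,\cdot\,,h\,\cdot\,)$ is another one. These matrices $h$ form a smooth group; let $\fg$ be its Lie algebra over $k$.

For each $Q'$ we choose a cohomology matrix of the universal framed deformation over $R_{Q'}^\square$. We adjoin $\dim\fg$ variables to $R^\square_{Q'}$ and transform the matrix by the universal $h$ that reduces to $1$. This gives a power series ring $R_{Q'}^\sharp$ over $R_{Q'}$ in $3\#S+\dim\fg$ variables, and a cohomology matrix $\Omega^\sharp_{Q'}$ over it.

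Let $Q\subseteq Q'$. The corresponding quotient $R_Q^\sharp$ of $R_{Q'}^\sharp$ has tangent space $\ft_Q\oplus\fg$ relative to $\Rloc$. Differentiating $\Omega^\sharp_{Q'}$ gives a linear map
\[
\partial:\ft_Q\oplus\fg\lra\bM,
\]
where $\bM$ is the $k$-vector space of skew-hermitian $N\times N$ matrices over $k[t]/(t^2)$. It has dimension $N^2$. Theorem \ref{theo:selmer} rests on the following assertion.

\begin{lemma}
\label{lemma:key}
There is an integer $w$ with the following property. For every $n\ge1$ there are disjoint sets $\cP_1,\dots,\cP_w$ of Taylor--Wiles primes of norm $\equiv1\bmod p^n$, each of positive density, such that whenever $Q$ meets all of them and $Q\subseteq Q'$, we have $\dim\ft_Q=\#Q-d$ and $\partial$ is surjective.
\end{lemma}

We also need a local fact. Tensor products with $\Lambda$ are completed, and $\Lambda$ carries the tautological Galois action.

\begin{lemma}
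\label{lemma:norms}
Let $\fp\mid p$ and let $C$ be a complete local noetherian domain, flat over $\cO$, with finite residue field. Let $0\to T^+\to T\to T^-\to0$ be an extension of rank one representations of $\fG_\fp$ over $C$, with $\det T=\cyc$ and with $T^-$ unramified of Frobenius eigenvalue $\alpha$. If $\alpha=1$, assume that the extension class $q\in\widehat{F_\fp^*}\otimes C$ is not killed by $\log_p\circ\Norm_{F_\fp/\bQ_p}$. Then the image of $H^1(F_\fp,T^+\otimes\Lambda)$ in $H^1(F_\fp,T)$ is isotropic and has rank at least $d_\fp$.
\end{lemma}

\begin{proof}
The image is isotropic because $T^+$ is.

Suppose that $\alpha\ne1$. Then $H^1(F_\fp,T^+)$ injects into $H^1(F_\fp,T)$, and it has rank at least $d_\fp$ by the Euler characteristic formula. The cokernel of $H^1(F_\fp,T^+\otimes\Lambda)\to H^1(F_\fp,T^+)$ embeds into $H^2(F_\fp,T^+\otimes\Lambda)=(T^+(-1)\otimes\Lambda)_{\fG_\fp}$. This module is killed by $\alpha-1$, since $\fp$ is totally ramified in $F_\infty$.

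Suppose that $\alpha=1$, so that $T^+=C(1)$. By local class field theory the image of $H^1(F_\fp,\Lambda(1))$ in $\widehat{F_\fp^*}$, which is the group of universal norms, is the kernel of $\log_p\circ\Norm_{F_\fp/\bQ_p}$. It has rank $d_\fp$. By assumption its $C$-span meets the kernel $Cq$ of $H^1(F_\fp,C(1))\to H^1(F_\fp,T)$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:selmer} assuming Prop.\ \ref{prop:matrix} and Lemma \ref{lemma:key}]
By Theorem \ref{theo:linv} we may restrict attention to the $\pi'\in\cA$ with $\sL_\fp(\pi')\ne0$ at all Steinberg primes above $p$. Let $T$ be a lattice of such a form, unramified outside $\Sigma$. Shapiro's lemma and Poitou--Tate duality give, up to the involution of $\Lambda$,
\begin{equation}
\label{xcoker}
\fX(\pi')\,\cong\,\Coker\Big(\bigoplus_{\fp\mid p}H^1(F_\fp,T^+\otimes\Lambda)\lra H^2_c(\fG_\Sigma,T\otimes\Lambda)\Big).
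\end{equation}
As $\brho$ is irreducible, $H^3_c$ vanishes, so $H^2_c$ commutes with reduction modulo $t$ and $t^2$.

The image of $H^1(F_\fp,V^+)$ in $H^1(F_\fp,V)$ is the space $H^1_f(F_\fp,V)$, of dimension $d_\fp$. By Lemma \ref{lemma:norms} it is spanned by the image of $H^1(F_\fp,T^+\otimes\Lambda)$. So $(\fX(\pi')/t)[1/p]$ is dual to $H^1_f(F,V)$. If $(\fX(\pi')/t^2)[1/p]$ has dimension at most one, then by Nakayama's lemma the localization of $\fX(\pi')$ at $(t)$ is killed by $t$, and the conclusion of the theorem holds for $\pi'$. Let $\cB$ be the set of the $\pi'$ under consideration for which this dimension is at least two. We must show that $\cB$ is negligible.

The reduction of $\Omega^\sharp_{Q'}$ is an element of the finite set $\bM$. We treat its possible values separately, so fix one and consider only the $Q'$ that give it. Let $\cS$ be the completion, at the corresponding closed point, of the polynomial ring over $\Rloc$ in the $N^2$ entries of a skew-hermitian matrix $\Omega$. The matrix $\Omega^\sharp_{Q'}$ defines a local homomorphism $\cS\to R_{Q'}^\sharp$.

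Call a $\barZ_p$-point of $\cS$ {\it bad} if, for some $Q'$, it comes from a point of $R_{Q'}^\sharp$ lying over a member of $\cB\cap\cA(Q')$. We may assume that there are bad points. Let $J$ be the intersection of their kernels. We claim that
\begin{equation}
\label{dimclaim}
\dim\cS/(J,\varpi)\,<\,3\#S+d+N^2.
\end{equation}
Grant this, and let $Q\subseteq Q'$ consist of one prime from each set $\cP_i$ of Lemma \ref{lemma:key}. By that lemma $R_Q^\sharp$ is topologically generated over $\cS$ by $g=w-d+\dim\fg-N^2$ elements. Lemma \ref{lemma:count} applies with $f=3\#S+\dim\fg$, and shows that $\cB$ is negligible.

Suppose that \eqref{dimclaim} fails. Then $J$ has a minimal prime $\fP$ such that $\cS/\fP$ has relative dimension at least $3\#S+d+N^2$ over $\cO$. The bad points that factor through $\cS/\fP$ are Zariski dense in it. Let $C$ be the image of $\Rloc$ in $\cS/\fP$. By Lemma \ref{lemma:localdim} it has relative dimension at most $3\#S+d$. Therefore $\cS/\fP$ is the full power series ring over $C$ in $N^2$ variables. We obtain a contradiction by constructing a non-zero polynomial over $C$ that vanishes at its bad points.

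For $\fp\mid p$ let $T_\fp$ now denote the universal lift over $C$. Choose an element $\tau$ of the inertia group with $\cyc(\tau)\not\equiv1\bmod p$. By density $(\tau-1)(\tau-\cyc(\tau))$ kills $T_\fp$, so the $\cyc(\tau)$-eigenspace $T_\fp^+$ is a direct summand of rank one. By density again it is stable under $\fG_\fp$ and the quotient is unramified. The hypothesis of Lemma \ref{lemma:norms} holds over $C$ because it holds at the bad points.

Hence there are $d$ elements of $\bigoplus_\fp H^1(F_\fp,T_\fp^+\otimes\Lambda)$ whose images in $H/tH$ span a Lagrangian subspace over the field of fractions $K$ of $C$. Their reductions modulo $t^2$ define a map $u=(u_0,u_1):\wt C^d\to H_0\oplus H_1$. Let $\Theta=\Theta_0+t\Theta_1$ be the determinant of
\begin{equation}
\label{selmatrix}
P\oplus\wt C^d\lra P^*\oplus H_0,\qquad(x,y)\mapsto(\Omega x-\pr^*u_1y,\ \pr x-u_0y).
\end{equation}
Here $\Theta_0$ and $\Theta_1$ are polynomials over $C$ in the entries of $\Omega$.

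At a bad point, \eqref{h2} and \eqref{xcoker} show that $\fX(\pi')/t^2$ is a quotient of the cokernel of \eqref{selmatrix}. A square matrix over $\barQ_p[t]/(t^2)$ with non-zero determinant has a cokernel of dimension at most one. So $\Theta_0$ and $\Theta_1$ vanish at every bad point of $\cS/\fP$.

It remains to find an $\Omega$ with entries in $K$ for which $\Theta\ne0$. We first work modulo $t$. Let $P_1\subseteq K^N$ be the inverse image of $u_0(K^d)$ under $\pr$. For $x,x'\in P_1$ with $\pr x=u_0y$ put $\omega(x,x')=\langle u_1y,\pr x'\rangle$. Since the image of $u$ is isotropic, $\omega$ is well defined and alternating. Choose $\Omega_0$ such that the radical of $\Omega_0|_{P_1}-\omega$ has dimension at most one. As $u$ is injective, $(x,y)\mapsto x$ embeds the kernel of \eqref{selmatrix} modulo $t$ into this radical. If the kernel is zero, then $\Theta_0\ne0$.

Otherwise the kernel is spanned by a vector $(x_0,y_0)$ with $x_0\ne0$. The non-zero functional $(\xi,h)\mapsto\xi(x_0)+\langle u_1y_0,h\rangle$ kills the image of \eqref{selmatrix} modulo $t$. On the vectors $(x,0)$ this follows from $\Omega_0x_0=\pr^*u_1y_0$, and on the vectors $(0,y)$ from isotropy. By the formula for the derivative of a determinant,
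\[
\Theta_1\,=\,a\cdot\Omega_1(x_0,x_0)+b
\]
with $a\in K^*$ and $b\in K$ independent of $\Omega_1$. This is non-zero for a suitable symmetric $\Omega_1$.
\end{proof}

\paragraph{Construction of the cohomology matrix} We first recall Poitou--Tate duality in terms of cochains (see \cite{nekovar}, Ch.\ 5). The real places play no role since $p$ is odd. Let $C^\bullet$ be the complex of continuous cochains of $\fG_\Sigma$, let $C_\Sigma^\bullet$ be the sum of the complexes of the $\fG_v$ for $v\in\Sigma$, and let $\res:C^\bullet\to C_\Sigma^\bullet$ be the restriction. Then $H^i_c$ is the group of pairs $(a,a')\in C^i\oplus C_\Sigma^{i-1}$ with $da=0$ and $\res a=da'$, modulo the pairs $(db,\res b+db')$.

As $\bZ/p^j$ is self-injective, the trace $H^3_c(\fG_\Sigma,\mu_{p^j})\cong\bZ/p^j$ extends to a linear form $(a,a')\mapsto I(a)-I_\Sigma(a')$ on all pairs. Here $I_\Sigma=\sum_vI_v$. We choose the sign so that $I_v$ induces $\inv_v$ on cohomology, and we have
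\begin{equation}
\label{stokes}
I(db)=I_\Sigma(\res b),\qquad I_v(db')=0.
\end{equation}
We extend these forms linearly to cochains with values in $B(1)$, for any finite $\bZ/p^j$-algebra $B$. The duality pairing of $(a,a')$ with a cocycle $c$ is $I(a\cup c)-I_\Sigma(a'\cup\res c)$.

\begin{proof}[Proof of Prop.\ \ref{prop:matrix}]
The complexes $C^\bullet(\wt T)$ and $C_\Sigma^\bullet(\wt T)$ are perfect and commute with derived base change (\cite{fukayakato}, Prop.\ 1.6.5). The cohomology of $\barV$ lies in degrees 1 and 2, with dimensions $N$ and $N-d$. So there is a quasi-isomorphism to $C^\bullet(\wt T)$ from a complex $D:P\to P'$ of free modules of these ranks, with $D$ zero modulo the maximal ideal. We identify the elements of $P$ and $P'$ with their images.

The local $H^2$ vanish, so there is a linear map $\sigma:P'\to C_\Sigma^1(\wt T)$ with $d\sigma z=\res z$. For $x\in P$ let $\Phi x=(\Phi_0x,\Phi_1x)\in H_0\oplus H_1$ be the class of the cocycle $\res x-\sigma Dx$. Then
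\begin{equation}
\label{model}
H^1(\fG_\Sigma,\wt T)=\ker D,\qquad H^2_c(\fG_\Sigma,\wt T)=\Coker\big((D,\Phi):P\to P'\oplus H\big),
\end{equation}
where $(z,h)$ corresponds to the pair $(z,\sigma z+h)$. The localization map on $H^1$ is $\Phi$. All of this is compatible with base change. By the choice of $H_0$, the map $\Phi_1$ is zero modulo the maximal ideal and $\Phi_0$ is surjective. We choose the basis of $P$ so that $\Phi_0=\pr$.

We claim that there is a sesquilinear form $e:P'\times P\to\wt A$ such that
\begin{equation}
\label{symm}
e(Dx,y)+\overline{e(Dy,x)}\,=\,\langle\Phi x,\Phi y\rangle\qquad\mbox{for all }x,y\in P
\end{equation}
and such that the map
\[
\iota:P'\oplus H_1\lra P^*,\qquad(z,h)\mapsto\pr^*h-e(z,\,\cdot\,)
\]
is an isomorphism. Given this, put $\Omega=\iota\circ(D,\Phi_1)$, that is, $\Omega(x,y)=\langle\Phi_1x,\Phi_0y\rangle-e(Dx,y)$. It is skew-hermitian by \eqref{symm} and the isotropy of $H_0$ and $H_1$. Transporting \eqref{model} by $\iota$ gives \eqref{h1} and \eqref{h2}.

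An inverse limit of non-empty finite sets is non-empty, so it suffices to prove the claim over each finite quotient of $A$. Assume therefore that $A$ is finite. For cochains $a,b$ of degrees $i,j$ with values in $\wt T$ put
\[
a\star b\,=\,\tfrac12\big(a\cup b-(-1)^{ij}\,\overline{b\cup a}\big).
\]
This product satisfies the Leibniz rule and $a\star b=-(-1)^{ij}\,\overline{b\star a}$. It is homotopic to the cup product by a homotopy compatible with restriction (\cite{nekovar}, \S3.4), so it defines the same duality pairings. Set
\[
e(z,y)\,=\,I(z\star y)-I_\Sigma\big(\sigma z\star(\res y-\tfrac12\sigma Dy)\big).
\]
We have $d(x\star y)=Dx\star y+\overline{Dy\star x}$. By \eqref{stokes} the left hand side of \eqref{symm} is therefore
\[
I_\Sigma\big((\res x-\sigma Dx)\star(\res y-\sigma Dy)\big)\,=\,\langle\Phi x,\Phi y\rangle.
\]
Modulo the maximal ideal, $P'\oplus H_1$ becomes $H^2_c(\fG_\Sigma,\barV)$ by \eqref{model}, and $-\iota$ becomes its duality pairing with $H^1(\fG_\Sigma,\barV)$. So $\iota$ is an isomorphism.
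\end{proof}

\paragraph{Choice of the Taylor--Wiles primes} Let $H'$ be the image of $H^1(\fG_S,\wt V)$ in $H^1(\fG_S,\barV)$ and put $N'=\dim H'$. Choose cocycles $x_1,\dots,x_N$ representing a basis of $H^1(\fG_S,\barV)$, the first $N'$ of which lift to cocycles $x_i+ty_i$ with values in $\wt V$. Put $W=\Sym^2\barV$. The rule $(X,v\cdot v')\mapsto\det(Xv,v')$ is a perfect pairing $\ad^0\times W\to k(1)$, so $W\cong\ad^0(1)$.

We consider the following pairs $(c,c')$ of cocycles, with values in a module $M$:
\begin{equation}
\label{pairs}
\begin{array}{lll}
(x_i,\,x_j)&\mbox{for }1\le i<j\le N,&M=\barV;\\
(x_i+ty_i,\,x_j+ty_j)&\mbox{for }1\le i\le j\le N',&M=\wt V.
\end{array}
\end{equation}
In each case there is an equivariant $k$-bilinear map $M\times M\to W$, denoted by a dot. For $M=\barV$ it is the product. For $M=\wt V$ it is $(v+tv_1,v'+tv_1')\mapsto v_1v'-vv_1'$. We use the dot also for the associated cup product.

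Let $\cZ$ be the $k$-vector space with basis \eqref{pairs}. Thus
\begin{equation}
\label{dimz}
\dim\cZ\,=\,\binom N2+\binom{N'+1}2.
\end{equation}
Extending $(c,c')\mapsto c\cdot c'$ linearly, we attach to each $\zeta\in\cZ$ a cocycle $z_\zeta\in Z^2(\fG_S,W)$.

Call $\gamma\in\fG_S$ {\it regular} if $\brho(\gamma)$ has determinant one and distinct eigenvalues. In that case $\gamma-1$ is invertible on $M$ and $(\gamma-1)W\ne W$. For regular $\gamma$ we define $\nu_\zeta(\gamma)\in W$ by extending linearly the rule $(c,c')\mapsto\big((\gamma-1)^{-1}c(\gamma)\big)\cdot c'(\gamma)$.

\begin{lemma}
\label{lemma:commutator}
Let $0\ne\zeta\in\cZ$ and let $\eta:\fG_S\to W$ be a continuous cochain with $d\eta=z_\zeta$. For every $n\ge1$ there is a regular $\gamma\in\fG_S$, acting trivially on $\mu_{p^n}$, such that $\eta(\gamma)-\nu_\zeta(\gamma)\notin(\gamma-1)W$.
\end{lemma}

\begin{proof}
By Dickson's classification the image of $\brho$ has no quotient of order $p$. So the image of $\fG_S$ in $\GL(\wt V)$ is the product of the image of $\brho$ and the group generated by $1+t$. Let $U\subset\fG_S$ be the kernel of the action on $\wt V$. The $x_i$ and $y_i$ restrict to homomorphisms $U\to\barV$, which we list as $v_1,\dots,v_{N+N'}$.

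We first show that the vectors $(v_i(g))_i$ for $g\in U$ span $\barV^{N+N'}$ over $k$. Their span is stable under the kernel of $\lambda\bmod p$, which acts absolutely irreducibly on $\barV$. If it were a proper subspace, there would be a non-trivial relation $\sum a_ix_i+\sum a_i'y_i=0$ on $U$. Consider the cocycle $c=t\sum a_ix_i+\sum a_i'(x_i+ty_i)$. Its values on $U$ have $t$-coefficient zero and are stable under multiplication by $1+t$. Hence $c$ vanishes on $U$. As $\fG_S/U$ contains the central element $-1$, it follows that $c$ is a coboundary. Reducing modulo $t$ gives $a_i'=0$. Then $a_i=0$ too, because $H^0(\fG_S,\barV)=0$ implies that $t:H^1(\fG_S,\barV)\to H^1(\fG_S,\wt V)$ is injective. This is a contradiction.

Now let $g_1,g_2\in U$ and $g=g_1g_2g_1^{-1}g_2^{-1}$. All cocycles in \eqref{pairs} vanish at $g$. So $z_\zeta(g,g')=0$, and $\eta(gg')=\eta(g)+\eta(g')$ for all $g'\in\fG_S$. Evaluating $\eta$ on both sides of $g_1g_2=g\,g_2g_1$ we find
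\[
\eta(g)\,=\,z_\zeta(g_2,g_1)-z_\zeta(g_1,g_2)\,=\,-\sum_{i,j}\omega_{ij}\,v_i(g_1)\cdot v_j(g_2)
\]
for an alternating matrix $(\omega_{ij})$. Its entries in the positions $(x_i,x_j)$ for $i<j$ and $(y_i,x_j)$ for $i\le j$ are the coordinates of $\zeta$, multiplied by 2 if $i=j$. So this matrix is not zero. By the first step and bilinearity, the values $\eta(g)$ span $W$.

Choose a regular $\gamma_0$ in the commutator subgroup of $\fG_S$; this is possible because $\SL_2(\bF_p)$ is perfect. For $g$ as above, $g\gamma_0$ is regular and acts trivially on $\mu_{p^n}$. Moreover $\nu_\zeta(g\gamma_0)=\nu_\zeta(\gamma_0)$ and $\eta(g\gamma_0)=\eta(g)+\eta(\gamma_0)$. If we take $g$ with $\eta(g)\notin(\gamma_0-1)W$, then one of $\gamma_0$ and $g\gamma_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
There are finitely many pairs $(\zeta,\eta)$ as in Lemma \ref{lemma:commutator}, since $\cZ$ and $Z^1(\fG_S,W)$ are finite. The conditions on $\gamma$ in that lemma are open. So by Chebotarev's theorem each pair gives a set of Taylor--Wiles primes of positive density, of norm $\equiv1\bmod p^n$, that have such a $\gamma$ as a Frobenius element. We add the sets of Lemma \ref{lemma:tw} (a) for all non-zero $\xi$, and shrink the sets to make them disjoint. For a prime in one of the former sets we use the decomposition group whose Frobenius element is $\gamma$. The number $w$ of sets does not depend on $n$.

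Let $Q$ meet all the sets and put $\Sigma=S\cup Q$. By Lemma \ref{lemma:tw} (b) we have $\dim\ft_Q=\#Q-d$. To prove that $\partial$ is surjective we attach to each $\zeta\in\cZ$ a linear form $\phi_\zeta$ on $\ft_Q$, show that $\zeta\mapsto\phi_\zeta$ is injective, and then compare these forms with $\partial$.

\medskip
\noi {\it Step 1: the forms $\phi_\zeta$.} Let $(c,c')$ be one of the pairs \eqref{pairs} and let $\fq\in Q$. As $M$ has no cohomology at $\fq$, there is a unique $m_\fq\in M$ with $c|_{\fG_\fq}=dm_\fq$. Extending $(c,c')\mapsto m_\fq\cdot c'$ linearly, we get unramified cochains $\nu_{\zeta,\fq}:\fG_\fq\to W$ with
\[
d\nu_{\zeta,\fq}=z_\zeta|_{\fG_\fq},\qquad\nu_{\zeta,\fq}(\Frob_\fq)=\nu_\zeta(\Frob_\fq).
\]
For $(\kappa,b)$ as in \eqref{tangent} put
\[
\phi_\zeta(\kappa,b)\,=\,I(\kappa\cup z_\zeta)-\sum_{v\in S}I_v(b_v\cup z_\zeta)+\sum_{\fq\in Q}I_\fq(\kappa\cup\nu_{\zeta,\fq}).
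\]
By \eqref{stokes} this depends only on the class of $(\kappa,b)$ in $\ft_Q$.

\medskip
\noi {\it Step 2: $\phi_\zeta\ne0$ for $\zeta\ne0$.} Suppose that $\zeta\ne0$ and $\phi_\zeta=0$. If $\kappa|_{\fG_\fq}=db_\fq$, then $I_\fq(\kappa\cup\nu_{\zeta,\fq})=-I_\fq(b_\fq\cup z_\zeta)$. So the pull-back of $\phi_\zeta$ to $H^1_c(\fG_\Sigma,\ad^0)$ is the duality pairing with $z_\zeta$. It follows that $z_\zeta=d\eta$ for a cochain $\eta:\fG_\Sigma\to W$. Now \eqref{stokes} gives
\[
0\,=\,\phi_\zeta(\kappa,b)\,=\,\sum_{\fq\in Q}\inv_\fq\big(\kappa\cup(\nu_{\zeta,\fq}-\eta)\big)
\]
for every class $\kappa\in H^1(\fG_\Sigma,\ad^0)$ that is locally trivial at $S$. By the Poitou--Tate sequence, the classes of the cocycles $\nu_{\zeta,\fq}-\eta$ for $\fq\in Q$ are the restrictions of one class in $H^1(\fG_\Sigma,W)$. After adding a cocycle to $\eta$ we may therefore assume that they are all coboundaries.

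Then $\eta$ vanishes on the inertia groups at $Q$. Since $z_\zeta$ factors through $\fG_S$, the restriction of $\eta$ to the kernel of $\fG_\Sigma\to\fG_S$ is an equivariant homomorphism, and $\eta(\tau g)=\eta(\tau)+\eta(g)$ for $\tau$ in that kernel. So $\eta$ factors through $\fG_S$, and $(\zeta,\eta)$ is one of the pairs considered above. At the corresponding prime $\fq\in Q$ the cocycle $\nu_{\zeta,\fq}-\eta$ is not a coboundary. This is a contradiction.

\medskip
\noi {\it Step 3: if $\partial(\kappa,b)\in\partial(\fg)$, then $\phi_\zeta(\kappa,b)=0$ for all $\zeta$.} The hypothesis says that the framed deformation over the dual numbers $k[\vep]$ given by $(\kappa,b)$ has a cohomology matrix that does not involve $\vep$. Let $\zeta=(c,c')$ be one of the pairs \eqref{pairs}. We apply \eqref{h1}, or its reduction modulo $t$; the primes of $Q'\setminus Q$ do not affect $H^1$, because the local cohomology vanishes there. It shows that $c$ lifts to a cocycle $c+\vep c_1$ of $\fG_\Sigma$ in the deformation of $M$ whose local classes at $S$, read in the frames, do not involve $\vep$.

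In the deformation $g$ acts by $(1+\vep\kappa(g))g$, and the frame at $v$ identifies it with the trivial deformation through $1+\vep b_v$. So the properties of $c_1$ mean that $dc_1=-\kappa\cup c$ and that $c_1+b_v\cup c$ is a coboundary on $\fG_v$ for $v\in S$. For $\fq\in Q$ the cocycle $c_1-\kappa\cup m_\fq$ is a coboundary as well, since $H^1(F_\fq,M)=0$. Hence
\[
\big(\kappa\cup c,\ (b_v\cup c)_{v\in S},\ (-\kappa\cup m_\fq)_{\fq\in Q}\big)
\]
represents $0$ in $H^2_c(\fG_\Sigma,M)$. We pair it with $c'$, using the pairing $M\times M\to k(1)$ given by the determinant if $M=\barV$ and by its $t$-coefficient if $M=\wt V$. By associativity of the cup product the result is $\phi_\zeta(\kappa,b)$, which therefore vanishes.

\medskip
\noi {\it Step 4: conclusion.} By Steps 2 and 3 the image of $\ft_Q$ in $\bM/\partial(\fg)$ has dimension at least $\dim\cZ$. The reduction of the cohomology matrix has the form $t\beta$, where $\beta$ is a symmetric form on $k^N=H^1(\fG_S,\barV)$. By \eqref{h1} a class $x$ lifts to $\wt V$ if and only if $\beta(x,\ker\pr)=0$. So the linear forms $\beta(x',\,\cdot\,)$ with $x'\in\ker\pr$ are exactly those that vanish on $H'$.

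Now $\fg$ is the space of linear maps $X:k^N\to\ker\pr$, and $\partial X=t\big(\beta(X\,\cdot\,,\,\cdot\,)+\beta(\,\cdot\,,X\,\cdot\,)\big)$. It follows that $\partial(\fg)$ consists of all $t\beta'$ with $\beta'$ symmetric and zero on $H'\times H'$. By \eqref{dimz} we get $\dim\bM/\partial(\fg)=\dim\cZ$, so $\partial$ is surjective.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bdgp} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain, G.~Philibert, {\it Une preuve de la conjecture de Mahler--Manin}, Invent.\ Math.\ 124 (1996).
\bibitem{bertrand} D.~Bertrand, {\it Valeurs de fonctions th\^eta et hauteurs $p$-adiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Birkh\"auser, 1982.
\bibitem{budi} A.~Burungale, D.~Disegni, {\it On the non-vanishing of $p$-adic heights on CM abelian varieties, and the arithmetic of Katz $p$-adic $L$-functions}, Ann.\ Inst.\ Fourier 70 (2020).
\bibitem{carayol} H.~Carayol, {\it Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 19 (1986).
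\bibitem{ddt} H.~Darmon, F.~Diamond, R.~Taylor, {\it Fermat's last theorem}, Current Developments in Mathematics 1995, International Press.
\bibitem{empa} M.~Emerton, V.~Pa\v sk\=unas, {\it On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J.\ \'Ec.\ polytech.\ Math.\ 7 (2020).
\bibitem{feng} P.~Feng, {\it Arithmetic tensor geometry and the cost of sharing information}, arXiv:2612.21913.
\bibitem{fh} S.~Friedberg, J.~Hoffstein, {\it Nonvanishing theorems for automorphic $L$-functions on $\GL(2)$}, Ann.\ of Math.\ 142 (1995).
\bibitem{fukayakato} T.~Fukaya, K.~Kato, {\it A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Proc.\ St.\ Petersburg Math.\ Soc.\ XII, Amer.\ Math.\ Soc., 2006.
\bibitem{gee} T.~Gee, {\it Modularity lifting theorems}, Essential Number Theory 1 (2022).
\bibitem{greenberg} R.~Greenberg, {\it Trivial zeros of $p$-adic $L$-functions}, Contemp.\ Math.\ 165 (1994).
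\bibitem{grstevens} R.~Greenberg, G.~Stevens, {\it $p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent.\ Math.\ 111 (1993).
\bibitem{gz} B.~Gross, D.~Zagier, {\it Heegner points and derivatives of $L$-series}, Invent.\ Math.\ 84 (1986).
\bibitem{jones} J.~Jones, {\it Iwasawa $L$-functions for multiplicative abelian varieties}, Duke Math.\ J.\ 59 (1989).
\bibitem{kato} K.~Kato, {\it $p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
\bibitem{kisin1} M.~Kisin, {\it Potentially semi-stable deformation rings}, J.\ Amer.\ Math.\ Soc.\ 21 (2008).
\bibitem{kisin2} M.~Kisin, {\it Moduli of finite flat group schemes, and modularity}, Ann.\ of Math.\ 170 (2009).
\bibitem{krno} D.~Kriz, A.~Nordentoft, {\it Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.
\bibitem{mazrub} B.~Mazur, K.~Rubin, {\it Organizing the arithmetic of elliptic curves}, Adv.\ Math.\ 198 (2005).
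\bibitem{mtt} B.~Mazur, J.~Tate, J.~Teitelbaum, {\it On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent.\ Math.\ 84 (1986).
\bibitem{nekovar} J.~Nekov\'a\v r, {\it Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem{perrinriou} B.~Perrin-Riou, {\it Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques}, Invent.\ Math.\ 89 (1987).
\bibitem{poonenrains} B.~Poonen, E.~Rains, {\it Random maximal isotropic subspaces and Selmer groups}, J.\ Amer.\ Math.\ Soc.\ 25 (2012).
\bibitem{raynaud} M.~Raynaud, {\it Sch\'emas en groupes de type $(p,\dots,p)$}, Bull.\ Soc.\ Math.\ France 102 (1974).
\bibitem{schneider} P.~Schneider, {\it $p$-adic height pairings II}, Invent.\ Math.\ 79 (1985).
\bibitem{skinner} C.~Skinner, {\it Multiplicative reduction and the cyclotomic main conjecture for $\GL_2$}, Pacific J.\ Math.\ 283 (2016).
\bibitem{smith} A.~Smith, {\it $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
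\bibitem{spiess1} M.~Spie{\ss}, {\it On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent.\ Math.\ 196 (2014).
\bibitem{spiess2} M.~Spie{\ss}, {\it On $\sL$-invariants associated to Hilbert modular forms}, arXiv preprint, 2020.
\bibitem{taylor1} R.~Taylor, {\it On Galois representations associated to Hilbert modular forms}, Invent.\ Math.\ 98 (1989).
\bibitem{taylor2} R.~Taylor, {\it On the meromorphic continuation of degree two $L$-functions}, Doc.\ Math., Extra Vol.\ (2006).
\bibitem{tw} R.~Taylor, A.~Wiles, {\it Ring-theoretic properties of certain Hecke algebras}, Ann.\ of Math.\ 141 (1995).
\end{thebibliography}

\end{document}
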